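\documentclass[preprint,pra,showpacs,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\nabla\times}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Permanent protection of entanglement between two two-level atoms by a transparent plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of two two-level atoms in the electromagnetic vacuum above a lossless dielectric plate is studied in the rotating-wave approximation, without the Markov approximation. We prove that an arbitrarily weak anisotropic pattern in the plate can make all individual and collective emission rates exactly zero. This holds for any thickness and any refractive index above one, for any heights and nonzero lateral separation of the atoms, and for any linear polarizations. The same pattern removes the dipole-dipole exchange. When the atoms are resonant with it, every two-atom state stays for all times within a distance of order $\gamma_0/\omega_0$ of its initial value, where $\gamma_0$ is the free-space decay rate and $\omega_0$ the transition frequency. A plate of finite radius $L$ gives such protection for a time that grows as any prescribed power of $L$.
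\end{abstract}
\pacs{03.67.Pp, 03.67.Mn, 03.65.Yz}

\maketitle

Entanglement between atoms is a basic resource of quantum information processing \cite{bou}. When it is stored in optical transitions, it is lost through spontaneous emission even in a perfect vacuum. It is therefore important to know how far passive structures can prevent this loss, and whether they must enclose the atoms to do so.

Several passive methods are known. Emission is forbidden inside a cavity or a photonic crystal with no modes at the transition frequency \cite{kle,yab}, and a band gap can trap entanglement \cite{bel,tong}. Emitters on a waveguide can form entangled bound states in the continuum \cite{fac,leg}. Open three-dimensional space is less favorable. Separated atoms in free space have no decoherence-free subspace \cite{kar}, and for the reservoirs studied in Ref.~\cite{an} an exact decoherence-free state occurs only in one dimension. Finite atomic arrays have strongly subradiant states \cite{ase,gui,mak}, but their lifetimes are finite.

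A single boundary has the advantage of leaving the atoms accessible. Zhang \cite{zhang} showed that, at a height $z_0$ above a perfect plane mirror, the concurrence of the Bell states $\psi^{\pm}$ decays at the rate $\gamma_{11}\pm\gamma_{12}$. For transverse dipoles this rate is of order $(\omega_0z_0/c)^2\gamma_0$ at small heights, while for normal dipoles the mirror speeds up the decay. The level shifts due to the boundary were recently shown to affect the entanglement too \cite{chen}. At larger distances, emission can be suppressed by a large hemispherical mirror \cite{het}, and metasurfaces can mediate entanglement \cite{jha}. The closest result to ours is that of K\"astel and Fleischhauer \cite{kas}, who cancel the Markovian decay rate of a distant atom with a mirror and an ideal slab of refractive index $-1$.

This raises the question of whether one flat boundary made of an ordinary dielectric can protect entanglement exactly, at a finite distance and for an unlimited time. We show that it can. One weakly patterned plate protects all states of the two atoms at once, including those with a doubly excited component, and the dipoles may point in any direction.

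The plate fills $|z|<h$ and has a real relative permittivity $\epsilon_b>1$. We write $\vec x=(\vec r,z)$, and let $\bar\epsilon(z)$ equal $\epsilon_b$ in the plate and $1$ outside. The patterned plate has permittivity $\epsilon=\bar\epsilon+\delta\epsilon(\vec x)$, where $\delta\epsilon$ is a real symmetric tensor supported inside the plate. The atoms sit above it at $\vec x_j=(\vec r_j,z_j)$, with $\vec r_1\neq\vec r_2$. Their dipole moments have magnitude $d$ and real unit directions $\hat d_j$. To make the level shifts finite we use the densities $\vec p_j=\hat d_j\,\varrho(\vec x-\vec x_j)$. Here $\varrho\geq0$ is smooth and spherically symmetric, has unit integral, and is supported in a ball of radius less than half a wavelength. The supports of the $\vec p_j$ lie at a distance $z_*>0$ from the plate.

The field is quantized in the modes of the dielectric \cite{gla}. One-photon wave functions have the scalar product $\langle u,v\rangle=\int\vec u^{\,*}\cdot\epsilon\vec v$, and the frequency operator $\Omega\geq0$ is defined by $\Omega^2=c^2\epsilon^{-1}\curl\curl$. Its zero modes do not couple to the atoms. In the dipole and rotating-wave approximations, which are also made in Ref.~\cite{zhang}, the Hamiltonian is
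\begin{equation}\label{H}
\frac{H}{\hbar}=\omega_a\sum_{j}\sigma_j^+\sigma_j^-+\frac{H_f}{\hbar}
+\sum_{j}\big[\sigma_j^+a(f_j)+\sigma_j^-a^\dagger(f_j)\big],\qquad f_j=\mu\,\Omega^{1/2}\vec p_j .
\end{equation}
Here $\omega_a$ is the bare atomic frequency, $H_f$ is the second quantization of $\hbar\Omega$, $a^\dagger(f)$ creates a photon with wave function $f$, and $\mu=d/\sqrt{2\hbar\varepsilon_0}$. The number $\mathcal N$ of atomic excitations plus photons is conserved. We fix a frequency $\omega_0=ck$ and work in the rotating frame, with $\tilde H=H/\hbar-\omega_0\mathcal N$. The free-space decay rate is $\gamma_0=d^2\omega_0^3/(3\pi\hbar\varepsilon_0c^3)$.

Our result is the following. There is a constant $C$ such that, for every sufficiently large length $\ell$, one can find a smooth pattern with
\begin{equation}\label{small}
|\delta\epsilon(\vec x)|\leq\frac{C}{\ell+r}
\end{equation}
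and constants $A$ and $C'$, all independent of $d$, with this property. If $\omega_a=\omega_0+2\mu^2A$ and the field starts in the vacuum, then the reduced density matrix of the atoms satisfies
\begin{equation}\label{main}
\|\rho(t)-\rho(0)\|_1\leq C'\,\frac{\gamma_0}{\omega_0}
\qquad\text{for every }\rho(0)\text{ and all }t\geq0 .
\end{equation}
The condition on $\omega_a$ says that the level-shifted frequency of the atoms equals the design frequency $\omega_0$.

We first reduce (\ref{main}) to a classical problem. Suppose that there are real fields $\vec E_1,\vec E_2$, square integrable together with their curls, such that
\begin{equation}\label{star}
k^{-2}\curl\curl\vec E_j-\epsilon\vec E_j=\vec p_j,\qquad \int\vec p_i\cdot\vec E_j=T_{ij}.
\end{equation}
Such fields describe dipoles that oscillate without radiating. Put $u_j=\vec E_j/\omega_0^2$, so that $(\Omega^2-\omega_0^2)u_j=\vec p_j$. Since $\vec p_j$ is smooth and supported in vacuum, every power of $\Omega$ can be applied to $u_j$. Hence
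\begin{equation}\label{cloud}
\phi_j=\mu\,\Omega^{1/2}(\Omega+\omega_0)u_j\quad\text{is normalizable, and}\quad(\Omega-\omega_0)\phi_j=f_j .
\end{equation}
The golden-rule rates $\gamma_{ij}$ are the limits as $s\to0^+$ of $2s\langle f_i,[s^2+(\Omega-\omega_0)^2]^{-1}f_j\rangle$. By (\ref{cloud}) this expression is at most $2s\|\phi_i\|\|\phi_j\|$ in modulus, so all the $\gamma_{ij}$ vanish. The level shifts and the exchange are contained in the matrix $\Delta_{ij}=\langle f_i,\phi_j\rangle$. From $\Omega(\Omega+\omega_0)=2\omega_0^2+(\Omega+2\omega_0)(\Omega-\omega_0)$ we obtain
\begin{equation}\label{shift}
\Delta_{ij}=\mu^2\,(2T_{ij}+R_{ij}),\qquad
R_{ij}=\Big\langle \vec p_i,\Big(1+\frac{\omega_0}{\Omega+\omega_0}\Big)\vec p_j\Big\rangle .
\end{equation}
The matrix $R$ is real and symmetric. For every pattern, $|R_{ij}|\leq2R_0$ with $R_0=\int\varrho^2$.

Now we dress an arbitrary atomic state $\psi$ with these photon clouds:
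\begin{equation}
J\psi=e^{-\mathcal B}\,\psi|0\rangle,\qquad \mathcal B=\sum_j\sigma_j^-a^\dagger(\phi_j).
\end{equation}
The exponential series ends at second order. Let $\tilde H_f$ be the second quantization of $\Omega-\omega_0$. By (\ref{cloud}), $[\tilde H_f,\mathcal B]=\sum_j\sigma_j^-a^\dagger(f_j)$, and this operator commutes with $\mathcal B$. Thus $\tilde H_fJ=-\sum_j\sigma_j^-a^\dagger(f_j)J$, which cancels the emission term of (\ref{H}). In the same way $a(f_i)J=-\sum_j\Delta_{ij}\sigma_j^-J$. Therefore
\begin{equation}\label{HJ}
\tilde HJ=\sum_{i,j}\big[(\omega_a-\omega_0)\delta_{ij}-\Delta_{ij}\big]\sigma_i^+\sigma_j^-J .
\end{equation}
If $\Delta_{ij}=2\mu^2A\,\delta_{ij}$ and $\omega_a=\omega_0+2\mu^2A$, the right side is zero. The dressed versions of $|g_1g_2\rangle$, $|e_1g_2\rangle$, $|g_1e_2\rangle$ and $|e_1e_2\rangle$ are then all exact eigenstates of $H$.

The atoms start in a bare state, so we must estimate the effect of the dressing. For later use we assume only that $\|\tilde HJ\|\leq\Gamma$. Let $\eta=\|\phi_1\|^2+\|\phi_2\|^2$, and write $J=J_0+J_1$ with $J_0\psi=\psi|0\rangle$. Then $J_0^\dagger J_1=0$, and treating each excitation sector separately gives $\|J_1\|^2\leq\eta+\eta^2/2$. With $U=e^{-i\tilde Ht}$ we have $UJ=J+\mathcal E$ and $J^\dagger U=J^\dagger+\mathcal E'$, where both remainders have norm at most $\Gamma t$. It follows that
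\begin{equation}
M\equiv J_0^\dagger UJ_0=1-J_1^\dagger J_1+J_1^\dagger UJ_1+J_0^\dagger\mathcal E-\mathcal E'J_1 ,
\end{equation}
so $\|M-1\|\leq4\eta+2\Gamma t$ when $\eta\leq1/8$. The state $\rho(t)$ is the sum of $M\rho(0)M^\dagger$ and a positive matrix that carries the missing trace. Since $\|M\|\leq1$, each of these two parts contributes at most $2\|M-1\|$ to the trace distance from $\rho(0)$. Hence
\begin{equation}\label{bound}
\|\rho(t)-\rho(0)\|_1\leq16\eta+8\Gamma t ,
\end{equation}
an inequality that is trivial for $\eta>1/8$. For a fixed plate $\eta$ is proportional to $d^2$, so (\ref{bound}) with $\Gamma=0$ is (\ref{main}).

We measure entanglement by the concurrence $\mathcal C$ \cite{woo}. For every maximally entangled state $\Phi$ one has $\mathcal C(\rho)\geq2\langle\Phi|\rho|\Phi\rangle-1$. For pure states this follows from the Schmidt decomposition, with equality for a suitable $\Phi$, and it extends to mixed states because $\mathcal C$ is a convex roof. Thus for any pure initial state, and in particular for all four Bell states,
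\begin{equation}
\mathcal C(t)\geq\mathcal C(0)-C'\gamma_0/\omega_0\qquad\text{for all }t\geq0 .
\end{equation}

It remains to find a plate for which (\ref{star}) holds and $\Delta$ is a multiple of the identity. We choose the fields first and read off the medium afterwards. This is the inverse method of von Neumann and Wigner \cite{vnw}, which has also been used to design photonic-crystal cavities \cite{eng}. During the construction we set $k=1$ and $\LL=\curl\curl-\bar\epsilon$. The pattern will occupy a thin layer $\Sigma=\{z_-\leq z\leq z_+\}$ in the plate, where it must supply $\LL\vec E_j=\delta\epsilon\,\vec E_j$. A symmetric tensor can do this only if
\begin{equation}\label{local}
\vec E_1\cdot\LL\vec E_2=\vec E_2\cdot\LL\vec E_1\quad\text{at every point of }\Sigma .
\end{equation}
This is local energy conservation for $\vec E_1+i\vec E_2$. In metasurface design such conditions are met with auxiliary surface waves, which are found explicitly for special fields or by numerical optimization \cite{eps,kwon,ata}. We borrow that idea, and solve (\ref{local}) exactly.

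The auxiliary wave is built from the lowest TM and TE modes of the unpatterned plate, which exist for all $h>0$ and $\epsilon_b>1$. Their wave numbers $K,K'>1$ are determined by $\beta\tan\beta h=\epsilon_b\kappa$ and $\alpha\tan\alpha h=\kappa'$, with $\alpha h,\beta h\in(0,\pi/2)$. Here $\beta^2=\epsilon_b-K^2$, $\alpha^2=\epsilon_b-K'^2$, $\kappa^2=K^2-1$ and $\kappa'^2=K'^2-1$. These equations imply $K\neq K'$. We let the two modes travel in opposite directions, so that inside the plate
\begin{gather}\label{S}
\vec S=e^{iKx}\,(ic_1,0,c_2)+\tau e^{i\vartheta-iK'x}\,(0,c_3,0),\\
c_1=-(\beta/K)\sin\beta z,\qquad c_2=\cos\beta z,\qquad c_3=\cos\alpha z .\nonumber
\end{gather}
Outside the plate $\vec S$ decays exponentially. The energy flux $\vec I(\vec E)=\mathrm{Im}(\vec E^*\times\curl\vec E)$ of any field obeys
\begin{equation}\label{poy}
\mathrm{Im}(\vec E^*\cdot\LL\vec E)=-\nabla\cdot\vec I(\vec E).
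\end{equation}
For $\vec S$ one finds $I_x=\bar\epsilon|S_z|^2/K-K'|S_y|^2$, and we fix $\tau>0$ so that $\int I_x\,dz=0$. The component $I_y$ contains only cross terms, proportional to $e^{\pm i\Lambda x}$ with $\Lambda=K+K'$. Thus $\int I_y\,dz=\Pi'(x)$ for a smooth periodic function $\Pi$.

The function
\begin{equation}\label{m}
m(z)=(c_3/c_1)'-\Lambda\,c_3/c_2
\end{equation}
is meromorphic and has a double pole at $z=0$, so its zeros are isolated. We can therefore choose $\Sigma$ with $0<z_-<z_+<h$ and $h-z_-<z_*$, such that $m\neq0$ on $[z_-,z_+]$. The functions $c_1$ and $c_2$ do not vanish there either. We also fix a smooth step $\theta(z)$ that equals $0$ below $\Sigma$ and $1$ above it.

The phase $\vartheta$ and the direction of the $x$ axis are still free. We regard a pair of real fields as a $3\times2$ matrix, and a complex field as the pair formed by its real and imaginary parts. For a pair $E$ we put $N(E)_{ij}=\int\vec p_i\cdot\vec E_j$. We need $N(S)$ to be invertible. By the mean value property of the Helmholtz equation, $\int\vec p_j\cdot\vec S$ is a positive multiple of $\hat d_j\cdot\vec S(\vec x_j)$. So $\det N(S)$ is a positive multiple of $\mathrm{Im}\{[\hat d_1\cdot\vec S(\vec x_1)]^*\,\hat d_2\cdot\vec S(\vec x_2)\}$. Let the $x$ axis point along $\hat n=(\cos\varphi,\sin\varphi)$ in a fixed frame. The average of the last expression over $\vartheta$ is
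\begin{equation}\label{avg}
\mathrm{Im}\big[P(\varphi)\,e^{iK\hat n\cdot\vec r_{21}}+P'(\varphi)\,e^{-iK'\hat n\cdot\vec r_{21}}\big],\qquad \vec r_{21}=\vec r_2-\vec r_1\neq0,
\end{equation}
where $P$ and $P'$ are trigonometric polynomials. Up to a nonzero constant, $P$ is the product of $\hat d_1\cdot(\hat z+i\kappa\hat n/K)$ and $\hat d_2\cdot(\hat z-i\kappa\hat n/K)$, so it is not identically zero.

Write (\ref{avg}) as a sum of four terms containing $e^{\pm iK\hat n\cdot\vec r_{21}}$ and $e^{\pm iK'\hat n\cdot\vec r_{21}}$. If the sum vanished for all real $\varphi$, it would vanish for all complex $\varphi$. There is a line in the complex plane on which $i\hat n\cdot\vec r_{21}=|\vec r_{21}|\sinh(\mathrm{Im}\,\varphi)$. Along it the four exponentials have different doubly exponential rates, while a nonzero trigonometric polynomial grows or decays at most exponentially. All four coefficients would then be zero, a contradiction. We may thus fix $\varphi$ and $\vartheta$ so that $N(S)$ is invertible.

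Next we construct a nonradiating trial field for each atom. After a Fourier transformation in $\vec r$, the equation $\LL\vec v=\vec p_j$ becomes a first-order system in $z$ for the tangential components of $\vec v$ and $\curl\vec v$, which are continuous at the faces of the plate. Its transfer matrix over a distance $s$ is entire in the wave vector $\vec q$, and each $\vec q$ derivative is bounded by a polynomial in $q$ times $e^{qs}$. Let $\vec v_j^{\,<}$ be the solution that vanishes above the atom. For $q\geq2$, let $\vec v_j^{\,>}$ be the solution that agrees for $z>h$ with the evanescent free-space field of $\vec p_j$. At $z=h$ this field and its $\vec q$ derivatives are bounded by polynomials times $e^{-qz_*}$. Since $h-z_-<z_*$, they are still exponentially small in $\Sigma$. Take a smooth, even, compactly supported function $\chi(\vec q)$ equal to $1$ for $q\leq2$, and define $\vec v_j$ as the inverse Fourier transform of
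\begin{equation}
\theta(z)\big[\chi\,\vec v_j^{\,<}+(1-\chi)\,\vec v_j^{\,>}\big].
\end{equation}
The field $\vec v_j$ is real and satisfies $\LL\vec v_j=\vec p_j$ outside $\Sigma$. In $\Sigma$ it is a Schwartz function of $\vec r$, as are its $z$ derivatives. Both $\vec v_j$ and its curl remain square integrable when multiplied by any power of $r$.

We now give the guided wave a slowly decaying envelope. Fix $n>2$. Take a nonzero Schwartz function on the plane whose spectrum lies in $q\leq1/2$, and convolve its squared modulus with $(1+r^2)^{-n/2}$. Call the result $w$, normalize it by $w(0)=1$, and set
\begin{equation}
W(\vec r)=w(\vec r/\ell),\qquad \nu=\frac{1}{\ell+r}.
\end{equation}
Then $W$ is positive and comparable to $(1+r/\ell)^{-n}$, and its spectrum lies in $q\leq1/\ell$. Each derivative of $W$ of positive order is bounded by a constant times $\nu W$. Below, $O(\sigma)$ denotes a quantity that is bounded by a constant times $\sigma$, together with its derivatives up to a fixed order. The constants are independent of $\ell$, and only finitely many derivatives will be used. At the faces of the plate, derivatives are taken on each side separately.

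For $\vec q$ near $\vec q_0=K\hat x$, let $\vec S_{\vec q}^{\,\pm}(z)$ be the TM solutions for the unpatterned plate that decay as $z\to\pm\infty$. We normalize them smoothly so that both equal the guided mode at $\vec q_0$. Put $\vec S_{\vec q}=\theta\vec S_{\vec q}^{\,+}+(1-\theta)\vec S_{\vec q}^{\,-}$, and form the wave packet
\begin{equation}
\int\frac{d^2q}{(2\pi)^2}\,\hat W(\vec q-\vec q_0)\,\vec S_{\vec q}(z)\,e^{i\vec q\cdot\vec r}.
\end{equation}
We do the same for the TE mode near $-K'\hat x$, and add the two packets with the weights in (\ref{S}) to obtain a field $\vec s$. It solves $\LL\vec s=0$ exactly outside $\Sigma$. Moreover, for some $\kappa_0>0$,
\begin{equation}\label{env}
\vec s=W\vec S+O(\nu We^{-\kappa_0|z|}),\qquad \LL\vec s=O(\nu W).
\end{equation}
To see this, write $\vec S_{\vec q}-\vec S_{\vec q_0}$ as a sum of the components of $\vec q-\vec q_0$ times smooth functions, and cut these functions off outside a fixed neighborhood of $\vec q_0$. Apart from the factor $e^{i\vec q_0\cdot\vec r}$, the remainder is then a convolution of $\nabla W$ with Schwartz kernels that decay exponentially in $z$. Such a convolution preserves the bound $\nu W$, because a translation by $\vec r\,'$ changes $\nu W$ by at most a constant times $(1+r')^{n+1}$. The same argument applies to $\LL\vec S_{\vec q}$, which vanishes at $\vec q_0$.

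As $\ell\to\infty$, $N(s)$ tends to $N(S)$, so it is invertible for large $\ell$. Let $T=A\,\mathbb I+T'$, where $T'$ is any real symmetric matrix with $|T'_{ij}|\leq R_0$, and define
\begin{equation}\label{e}
B=N(s)^{-1}\big[T-N(v)\big],\qquad e=s+vB^{-1}.
\end{equation}
For large $A$ the matrix $B$ is invertible, with inverse of order $1/A$ uniformly in $T'$. By construction,
\begin{equation}
N(eB)=T,\qquad \LL e=pB^{-1}+Q,
\end{equation}
where $Q$ is smooth and supported in $\Sigma$. We choose $A$ after $\ell$, so large that $e=WS+O(\nu W)$ and $Q=O(\nu W)$ in $\Sigma$.

The violation of (\ref{local}) is measured by
\begin{equation}
G=\vec e_1\cdot\vec Q_2-\vec e_2\cdot\vec Q_1=O(\nu W^2).
\end{equation}
We claim that it is the divergence of an equally small field:
\begin{equation}\label{div}
G=\nabla\cdot\vec F,\qquad \vec F=O(\nu W^2),\qquad \vec F\text{ supported in }\Sigma .
\end{equation}
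Split $G=G_s+G_v$ with $G_s=\mathrm{Im}(\vec s^{\,*}\cdot\LL\vec s)$, and denote integration over $z$ by a bar. By (\ref{poy}), $\bar G_s$ is minus the planar divergence of the integrated flux of $\vec s$. By (\ref{env}) and the choice of $\tau$, this flux is $W^2\Pi'(x)\hat y+O(\nu W^2)$. We subtract from it the divergence-free field $\big(-\partial_y(\Pi W^2),\,\partial_x(\Pi W^2)\big)$, which removes the leading term. So $\bar G_s$ is the divergence of a planar field that is $O(\nu W^2)$. In particular $\int G_s=0$.

Since $\LL$ is a symmetric operator, the matrix $\int e^{\mathsf T}\LL e$ is symmetric. So is $\int e^{\mathsf T}pB^{-1}=(B^{-1})^{\mathsf T}TB^{-1}$. Hence $\int G=0$, and therefore $\int G_v=0$. Every term of $G_v$ contains $vB^{-1}$, so $\bar G_v$ is a Schwartz function of order $1/A$ at fixed $\ell$. Let $b(x)$ be a smooth bump of unit integral, and let $g(y)=\int\bar G_v\,dx$. Then $\bar G_v$ is the divergence of the Schwartz field
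\begin{equation}
\Big(\int_{-\infty}^x\big[\bar G_v(x',y)-b(x')g(y)\big]dx',\;\; b(x)\int_{-\infty}^y g(y')\,dy'\Big),
\end{equation}
which is $O(\nu W^2)$ once $A$ is large enough. If $\vec F_\parallel$ is the sum of the two planar fields, then
\begin{equation}
\vec F=\theta'(z)\vec F_\parallel+\hat z\int_{-\infty}^z(G-\theta'\bar G)\,dz'
\end{equation}
satisfies (\ref{div}).

The key step is to remove $G$ by adding gradients to the two fields. Let $\vec D_j=\curl\curl\vec e_j$, which is divergence free, and note that $G=\vec e_1\cdot\vec D_2-\vec e_2\cdot\vec D_1$ in $\Sigma$. The replacement $\vec e_j\to\vec e_j+\nabla\xi_j$, with $\xi_j$ supported in $\Sigma$, leaves $\vec D_j$ unchanged and adds $\nabla\cdot(\xi_1\vec D_2-\xi_2\vec D_1)$ to $G$. We must therefore solve
\begin{equation}\label{gauge}
\nabla\cdot(\xi_2\vec D_1-\xi_1\vec D_2)=\nabla\cdot\vec F .
\end{equation}
This can be done by differentiation alone, because $\vec D_1$ and $\vec D_2$ satisfy H\"ormander's bracket condition \cite{hor}. The argument is an instance of the algebraic solvability of underdetermined equations \cite{gro}, and we give it in full.

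In $\Sigma$ we have $\vec D\equiv\vec D_1+i\vec D_2=\epsilon_bW[\vec S+O(\nu)]$. Define the vector fields
\begin{equation}
X=\frac{\mathrm{Im}(e^{-iKx}\vec D)}{\epsilon_bWc_1},\qquad Y=\frac{\mathrm{Re}(e^{-iKx}\vec D)}{\epsilon_bWc_2}.
\end{equation}
Put $\zeta=\Lambda x-\vartheta$. Up to errors $O(\nu)$, Eqs.~(\ref{S}) and (\ref{m}) give these fields and their Lie brackets as
\begin{align}
X&=\partial_x-\tau\,\frac{c_3}{c_1}\sin\zeta\;\partial_y, & Y&=\partial_z+\tau\,\frac{c_3}{c_2}\cos\zeta\;\partial_y,\nonumber\\
[X,Y]&=\tau m\sin\zeta\;\partial_y, & [X,[X,Y]]&=\tau\Lambda m\cos\zeta\;\partial_y .
\end{align}
Call the four fields $X_1,\dots,X_4$. Since $m\neq0$, the matrix $\mathcal G=\sum_iX_iX_i^{\mathsf T}$ is uniformly positive in $\Sigma$ for large $\ell$. Thus $\vec F=\sum_iF_iX_i$, where the functions $F_i=X_i\cdot\mathcal G^{-1}\vec F$ are $O(\nu W^2)$ and supported in $\Sigma$. For any function $f$ and vector fields $V,V'$ one has
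\begin{equation}
\nabla\cdot\big(f\,[V,V']\big)=\nabla\cdot\big(V\,\nabla\!\cdot\!(fV')-V'\,\nabla\!\cdot\!(fV)\big),
\end{equation}
as is seen by integrating against a test function. We apply this identity once to the third term and twice to the fourth. The outcome is $\nabla\cdot\vec F=\nabla\cdot(F_XX+F_YY)$, where $F_X$ and $F_Y$ are $O(\nu W^2)$ and supported in $\Sigma$. The fields $X$ and $Y$ are combinations of $\vec D_1$ and $\vec D_2$ with coefficients $O(1/W)$. This solves (\ref{gauge}) with $\xi_j=O(\nu W)$.

We can now read off the pattern. Let $\tilde e$ be the corrected pair, and let $\tilde Q=Q-\epsilon_b(\nabla\xi_1,\nabla\xi_2)$. Then $\LL\tilde e=pB^{-1}+\tilde Q$, where $\tilde Q=O(\nu W)$ is supported in $\Sigma$, and $\tilde e^{\mathsf T}\tilde Q$ is symmetric at every point. In $\Sigma$ we still have $\tilde e=W[S+O(\nu)]$. The $y$ component of $\mathrm{Re}\,\vec S\times\mathrm{Im}\,\vec S$ is $c_1c_2\neq0$, so the left inverse $Z=(\tilde e^{\mathsf T}\tilde e)^{-1}\tilde e^{\mathsf T}$ exists there and is $O(1/W)$. Set
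\begin{equation}\label{eps}
\delta\epsilon=\tilde QZ+Z^{\mathsf T}\tilde Q^{\mathsf T}-Z^{\mathsf T}(\tilde e^{\mathsf T}\tilde Q)Z
\end{equation}
in $\Sigma$, and $\delta\epsilon=0$ elsewhere. This tensor is smooth, real and symmetric, and $\delta\epsilon\,\tilde e=\tilde Q$. It is $O(\nu)$, which proves (\ref{small}) and ensures $\epsilon\geq1$ for large $\ell$. The pair $E=\tilde eB$ solves (\ref{star}) with the prescribed matrix $T$.

Finally we choose $T'$ so that the exchange disappears. Every step from (\ref{e}) to (\ref{eps}) is continuous in $T'$, so $\epsilon$ depends continuously on $T'$ in the supremum norm. The matrix $R$ in (\ref{shift}) is in turn continuous in $\epsilon$. Indeed,
\begin{equation}
\Big\langle\vec p_i,\frac{1}{\Omega+\omega_0}\vec p_j\Big\rangle
=\frac{2}{\pi}\int_0^\infty\frac{s^2\,ds}{s^2+\omega_0^2}\int\vec p_i\cdot\big(c^2\curl\curl+s^2\epsilon\big)^{-1}\vec p_j ,
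\end{equation}
where the inner integral is continuous in $\epsilon$ by the resolvent identity and is bounded by $R_0/s^2$. Hence $T'\mapsto-R/2$ maps the cube $|T'_{ij}|\leq R_0$ of symmetric matrices continuously into itself. By Brouwer's theorem it has a fixed point. There (\ref{shift}) gives $\Delta_{ij}=2\mu^2A\,\delta_{ij}$, and the proof of (\ref{main}) is complete.

One may ask what survives when the plate is finite. Equation (\ref{star}) then has no square-integrable solution. By Rellich's lemma \cite{ck} and analyticity, such a solution would vanish throughout the vacuum outside the support of $\vec p_j$, and integrating it over that support against a plane wave polarized along $\hat d_j$ would give a contradiction. Nevertheless the leakage can be made very slow. Keep only the part $r<2L$ of the plate, and let $\Omega$ now refer to this disk. Put $u_j^L=\chi_Lu_j$, where $\chi_L(r)$ falls smoothly from $1$ at $r=L$ to $0$ at $r=2L$. For large $L$ and any $u'$ in the domain of $\Omega$, Eq.~(\ref{star}) gives
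\begin{equation}
\langle\Omega u',\Omega u_j^L\rangle-\omega_0^2\langle u',u_j^L\rangle-\langle u',\vec p_j\rangle
=c^2\!\int\!\big[(\curl u'^*)\cdot(\nabla\chi_L\times u_j)-(\nabla\chi_L\times u'^*)\cdot\curl u_j\big].
\end{equation}
The norms of $u_j$ and its curl in the region $r>L$ are of order $L^{1-n}$. So the right side is at most a constant times $L^{-n}\|(\Omega+\omega_0)u'\|$, which means that $(\Omega-\omega_0)u_j^L$ equals $(\Omega+\omega_0)^{-1}\vec p_j$ up to an error of norm of order $L^{-n}$. In place of (\ref{cloud}) we take
\begin{equation}
\phi_j=\mu\Big[\frac{1}{\Omega^{1/2}+\omega_0^{1/2}}\,\vec p_j+\frac{\omega_0^{1/2}}{\Omega+\omega_0}\,\vec p_j+2\omega_0^{3/2}u_j^L\Big],
\end{equation}
whose norm is bounded uniformly in $L$. Direct substitution shows that $(\Omega-\omega_0)\phi_j=f_j$ and (\ref{shift}) now hold up to errors of order $L^{-n}$. For (\ref{shift}) one uses $\Omega^{1/2}=\omega_0^{1/2}+(\Omega^{1/2}+\omega_0^{1/2})^{-1}(\Omega-\omega_0)$. We apply the fixed-point argument to the disk. The derivation of (\ref{HJ}) then gives $\Gamma$ of order $L^{-n}$, and (\ref{bound}) becomes
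\begin{equation}
\|\rho(t)-\rho(0)\|_1\leq C_1\,\gamma_0/\omega_0+C_2\,t\,L^{-n},
\end{equation}
with constants independent of $L$ and $t$. The exponent $n$ can be chosen as large as we wish when the pattern is designed.

The mechanism differs from that of a plane mirror, which protects a transverse dipole only by placing it near a node of all the field modes. Here each excited atom is accompanied by a bound guided wave in the plate. The weak pattern diffracts a small part of this wave, and the diffracted light cancels the radiation of the atom in every direction, both above and below the plate. The cancellation is imposed at a single frequency, and this is why the exchange has to be removed. Otherwise it would split the single-excitation states, and at most one of them could lie at $\omega_0$, as also happens for giant atoms in a cavity array \cite{giant}.

Some limitations should be kept in mind. The pattern is designed for given atomic positions, polarizations and frequency. The dielectric is taken to be lossless and nondispersive, and counter-rotating terms, elliptical polarizations and atoms on the same normal to the plate are not treated. We have not estimated $C'$. It contains the energy stored in the guided wave and can be large, so (\ref{main}) is useful for sufficiently weak coupling.

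To summarize, we have proved that a weakly patterned dielectric plate can cancel exactly the spontaneous emission and the exchange of two atoms placed at finite distances on one side of it. The four dressed atomic states are then exact eigenstates of the atom-field Hamiltonian. The exponential decay of concurrence found near a perfect mirror is replaced by a loss of order $\gamma_0/\omega_0$, bounded for all times, for every pure initial state and for any linear polarizations.

\end{document}
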